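\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, enumitem, hyperref}

\title[Continuity of determinants and the Atiyah conjecture]{Continuity of Fuglede--Kadison determinants implies the strong Atiyah conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L10, 20C07}
\keywords{Fuglede--Kadison determinant, Atiyah conjecture, wreath product}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
L\"uck asked whether the regular Fuglede--Kadison determinant is continuous on matrices of fixed finite support over the complex group algebra of a torsion-free group. We prove that a positive answer implies the strong Atiyah conjecture for all torsion-free groups. The companion statement that injectivity is an open condition is equivalent to that conjecture, and so is the rationality of all von Neumann ranks over torsion-free groups. We do not decide whether these statements are true.
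\end{abstract}

\maketitle

\section{Introduction}

This article concerns the following question on group algebras. For a group \(G\) and a finite set \(S \subset G\), let \(\C[n,S]\) be the finite-dimensional space of \((n \times n)\)-matrices over \(\C G\) whose entries are supported in \(S\). These matrices act as bounded operators on \((\ell^2 G)^n\).

\begin{question} \label{q:continuity}
Let \(G\) be a torsion-free group.
\begin{enumerate}[label=(\alph*)]
\item Is the regular Fuglede--Kadison determinant continuous on every space \(\C[n,S]\)?
\item Do the injective operators form an open subset of every \(\C[n,S]\)?
\end{enumerate}
\end{question}

Part~(a) was posed by L\"uck \cite[Question~9.11]{Lueck:twisting}, \cite[Question~6.7]{Lueck:survey}, who more generally allows finite subgroups of bounded order. Part~(b) is its counterpart for kernels.

A torsion-free group \(K\) satisfies the \emph{strong Atiyah conjecture} if every matrix over \(\C K\) has integral von Neumann rank. We show that any violation of this conjecture produces a negative answer to both parts.

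\begin{theorem} \label{thm:main}
Let \(K\) be a torsion-free group and let \(A\) be a matrix over \(\C K\) whose von Neumann rank is not an integer. Then there are finitely generated free groups \(F, F'\), an integer \(r \ge 1\), and square matrices \(B, E\) over the group algebra of the torsion-free group
\[ G = \bigl( (K * F)^r * F' \bigr) \wr \Z \]
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For a dense set of \(z \in [-2,2]\), the operator \(B - zE\) has a nonzero kernel.
\item For almost every \(z \in [-2,2]\), we have \(\det (B - zE) > 0\). The determinant is discontinuous at each such \(z\).
\item For a residual set of \(z \in [-2,2]\), the operator \(B - zE\) is injective and has determinant zero.
\end{enumerate}
If \(A\) has rational coefficients, then so do \(B\) and \(E\).
\end{theorem}

The same method converts a non-integral rank into an irrational one. Together, the two constructions give the following result.

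\begin{theorem} \label{thm:equivalences}
The following statements are equivalent.
\begin{enumerate}
\item Every torsion-free group satisfies the strong Atiyah conjecture.
\item Question~\ref{q:continuity}\,(b) has a positive answer for every torsion-free group.
\item Every matrix over the complex group algebra of a torsion-free group has rational von Neumann rank.
\end{enumerate}
They are implied by each of the next two statements.
\begin{enumerate}[resume]
\item Question~\ref{q:continuity}\,(a) has a positive answer for every torsion-free group.
\item Every injective square matrix over the complex group algebra of a torsion-free group has positive determinant.
\end{enumerate}
\end{theorem}

These results fall short of an unconditional answer to Question~\ref{q:continuity}. We do not construct a group \(K\) as in Theorem~\ref{thm:main}, and we do not prove that (1) implies (4) or (5).

\subsection{Motivation for the question}

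Let \(\N(G)\) be the von Neumann algebra generated by the left regular representation, with canonical trace \(\tau\). We write \(\Tr\) for the unnormalized trace on matrices over \(\N(G)\). The \emph{von Neumann rank} \(\rk A\) is the trace of the projection onto the closure of the range of \(A\).

\begin{definition}
The \emph{regular Fuglede--Kadison determinant} of a square matrix \(A\) over \(\N(G)\) is
\[ \det A = \exp \int_{[0,\infty)} \log x \; \mathrm{d}\mu_{|A|}(x) = \inf_{\varepsilon > 0} \exp \Tr \log (|A| + \varepsilon), \]
where \(\mu_{|A|}\) is the spectral measure of \(|A|\) with respect to \(\Tr\).
\end{definition}

In particular, \(\det A = 0\) if \(A\) has a kernel. The determinant is multiplicative, and on a block triangular matrix it is the product of the determinants of the diagonal blocks \cite[Section~3.2]{Lueck:book}. Rank and determinant do not change when \(G\) is replaced by a larger group.

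The second formula in the definition shows that \(\det\) is upper semicontinuous in the operator norm. So Question~\ref{q:continuity}\,(a) asks whether the determinant can drop under an arbitrarily small change of finitely many coefficients. Such changes occur when the cellular chain complex of a covering space is twisted by a varying finite-dimensional representation. This is the setting of twisted \(\ell^2\)-torsion \cite{Lueck:twisting}, and of the \(\ell^2\)-Alexander torsion of 3-manifolds in particular.

\subsection{History of the question}

For \(G = \Z^d\) the determinant is a Mahler measure, and continuity is a theorem of Boyd \cite{Boyd}. Deninger \cite{Deninger} raised the problem for the functions \(z \mapsto \det(z - f)\) over noncommutative groups. Liu \cite{Liu} proved that the \(\ell^2\)-Alexander torsion is continuous, using a convexity property of twists by positive real characters.

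Some restriction on torsion is necessary \cite[Remark~9.12]{Lueck:twisting}. Grigorchuk and \.Zuk \cite{Grigorchuk-Zuk} found an element of the group ring of the lamplighter group whose eigenvalues are dense in an interval. Dicks and Schick \cite{Dicks-Schick} extended this to \(L \wr \Z\) whenever \(\C L\) contains a nontrivial projection. Under the same hypothesis, Wang, Wang, and Yang \cite{Wang-Wang-Yang} recently obtained injective elements of determinant zero, answering a question of Li and Thom \cite[Question~3.13]{Li-Thom}. Irrational ranks were first found by Austin \cite{Austin}, and Lehner and Wagner \cite{Lehner-Wagner} computed explicit ones for lamplighters over free groups. In the known examples of this kind, the projections come from finite subgroups.

The strong Atiyah conjecture holds for many torsion-free groups. These include extensions of free groups by elementary amenable groups \cite{Linnell}, locally indicable groups \cite{Jaikin-Lopez}, and, according to a recent preprint, subgroups of hyperbolic groups \cite{hyperbolic}. The recent torsion-free counterexamples to the zero divisor conjecture in characteristic two and to the Kadison--Kaplansky conjecture \cite{OpenAI:zero, OpenAI:KK} do not supply the input for Theorem~\ref{thm:main}. That input is a kernel of a finite matrix in characteristic zero.

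\subsection{Background on the construction}

The lamplighter operator is a random Jacobi matrix with weights zero and one. The zero weights cut it into finite paths, and these paths produce the eigenvalues. The argument does not need a projection. A self-adjoint operator with both \(0\) and \(1\) as eigenvalues is enough, whatever the rest of its spectrum may be.

There are two obstacles to extracting such an operator from \(A\). First, copies of a matrix at different lamps do not commute, so we need a single element. Second, eliminating rows and columns requires inverses, and over an arbitrary group an injective pivot could have determinant zero. The determinant of the resulting pencil would then vanish identically and be continuous.

We remove both obstacles by passing to a free product, where all pivots can be made \emph{boundedly} invertible. The statement we need, Proposition~\ref{prop:compression}, is a concrete form of strict comparison in reduced free products, a phenomenon due to R{\o}rdam; see \cite[Section~6.3]{Robert}. Our proof uses the familiar splitting of a free generator into a creation and an annihilation operator. The final steps follow Dicks and Schick for the eigenvalues and Lehner and Wagner for the irrational rank.

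\subsection{Disclosure of AI authorship}

This article was written by an AI model. It has not been checked by a human referee.

\subsection{Outline of the article}

Section~\ref{sec:pivots} provides the invertible pivots, and Section~\ref{sec:eigenvalues} constructs the operator with two eigenvalues. Theorem~\ref{thm:main} is proved in Section~\ref{sec:continuity}. Section~\ref{sec:rationality} constructs the irrational rank and proves Theorem~\ref{thm:equivalences}.

\section{The invertible pivots} \label{sec:pivots}

Let \(\Bbbk\) be \(\Q\) if the given matrix has rational coefficients, and \(\C\) otherwise. We begin with the standard linearization of rational expressions.

\begin{definition}
A matrix \(x\) over \(\N(L)\) is \emph{representable} if
\[ x = a - b D^{-1} c \]
for matrices \(a, b, c, D\) over \(\Bbbk L\), where \(D\) is square and invertible over \(\N(L)\).
\end{definition}

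In this situation we have the factorization
\begin{equation} \label{eq:schur}
\widehat{x} := \begin{pmatrix} D & c \\ b & a \end{pmatrix}
= \begin{pmatrix} 1 & 0 \\ bD^{-1} & 1 \end{pmatrix}
\begin{pmatrix} D & 0 \\ 0 & x \end{pmatrix}
\begin{pmatrix} 1 & D^{-1}c \\ 0 & 1 \end{pmatrix}.
\end{equation}
Hence \(\widehat{x}\) is a matrix over \(\Bbbk L\) whose kernel has the same dimension as that of \(x\), and whose rank differs from that of \(x\) by an integer. If \(x\) is square, then \(\det \widehat{x} = \det D \cdot \det x\) with \(\det D > 0\).

\begin{proposition} \label{prop:representable}
Sums, products, adjoints, and bounded inverses of representable matrices are representable.
\end{proposition}

\begin{proof}
The claim is clear for adjoints. For sums, use the pivot \(D \oplus D'\). For products, observe in addition that \(D^{-1} c b' D'^{-1}\) is the upper right block of the inverse of
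\[ \begin{pmatrix} D & -cb' \\ 0 & D' \end{pmatrix}. \]
If \(x\) is invertible, then \eqref{eq:schur} shows that \(\widehat{x}\) is invertible and that \(x^{-1}\) is the lower right block of its inverse.
\end{proof}

\begin{proposition} \label{prop:compression}
Let \(L\) be a group, let \(P \in M_n(\N(L))\) be positive, and let \(k \ge 1\) be an integer with \(k < \rk P\). Then there are a finitely generated free group \(F\) and a matrix \(X \in M_{n \times k}(\Z F)\) such that \(X^* P X\) is invertible in \(M_k(\N(L * F))\).
\end{proposition}

\begin{proof}
Choose \(\varepsilon > 0\) such that the spectral projection \(p\) of \(P\) for \([\varepsilon, \infty)\) has trace \(\rho > k\). Then choose an integer \(N\) with \(\rho (N-1) > kN\). Let \(F\) be free on the letters \(u_{ijl}\), where \(1 \le i \le n\), \(1 \le j \le k\), and \(1 \le l \le N\). Set
\[ X_{ij} = \sum_{l=1}^N u_{ijl}. \]

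For a letter \(u\), let \(Q_u\) be the projection of \(\ell^2(L * F)\) onto the span of the reduced words that begin with a negative power of \(u\). These projections are pairwise orthogonal. We split the unitary \(u\) as
\[ u = v_u + w_u, \qquad v_u = u(1 - Q_u), \qquad w_u = u Q_u. \]
The range of \(v_u\) is spanned by words that begin with a positive power of \(u\). Multiplying such a word from the left by a nontrivial element of \(L\) gives a word that begins in \(L\). Therefore
\begin{equation} \label{eq:creation}
v_u^* \, y \, v_{u'} = \delta_{u,u'} \, \tau(y) \, (1 - Q_u)
\end{equation}
holds for \(y \in L\). By linearity and ultraweak continuity, it holds for all \(y \in \N(L)\). Moreover, \(w_u w_{u'}^*\) vanishes if \(u \ne u'\) and is a projection if \(u = u'\).

Write \(X = V + W\) according to this splitting. By \eqref{eq:creation}, the \((k \times k)\)-matrix \(V^* p V\) is diagonal, and its \(j\)-th diagonal entry is
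\[ \sum_{i=1}^n \tau(p_{ii}) \Bigl( N - \sum_{l=1}^N Q_{u_{ijl}} \Bigr) \ge \rho (N-1). \]
The \((n \times n)\)-matrix \(WW^*\) is also diagonal, and each diagonal entry is a sum of \(kN\) projections. So \(\lVert W \rVert^2 \le kN\). For every vector \(\xi\), we obtain
\[ \lVert p X \xi \rVert \ge \lVert p V \xi \rVert - \lVert W \xi \rVert \ge \Bigl( \sqrt{\rho(N-1)} - \sqrt{kN} \Bigr) \lVert \xi \rVert. \]
The constant is positive. Since \(X^* P X \ge \varepsilon X^* p X\), the proposition follows.
\end{proof}

\section{The two eigenvalues} \label{sec:eigenvalues}

From now on, \(K\) is torsion-free and \(A\) is a matrix over \(\Bbbk K\) with \(\rk A \notin \Z\). We first replace \(A\) by a single operator.

\begin{proposition} \label{prop:scalar}
There are a finitely generated free group \(F\) and a positive representable element \(s \in \N(K * F)\) with \(0 < \rk s < 1\).
\end{proposition}

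\begin{proof}
Let \(k\) be the integer part of \(\rk A\). If \(k = 0\), take \(s = y^* y\) for a nonzero entry \(y\) of \(A\).

Suppose \(k \ge 1\), and apply Proposition~\ref{prop:compression} to \(P = A^* A\). The resulting operator \(AX\) is bounded below, so it has closed range of dimension \(k\). As \(\rk A > k\), there is a standard basis column \(e\) such that the range of \(Ae\) is not contained in the range of \(AX\). The matrix \(Y = (X \; e)\) thus satisfies
\[ k < \rk (AY) \le \rk A < k+1. \]
The positive matrix \(Y^* P Y\) has size \(k+1\) and rank \(\rk(AY)\). Its upper left block \(X^* P X\) is invertible. Let \(s\) be the Schur complement of this block. It is positive and representable, and \eqref{eq:schur} gives \(\rk s = \rk(AY) - k\).
\end{proof}

We fix \(s\) and write \(\sigma = \rk s\).

\begin{proposition} \label{prop:two}
There are an integer \(r \ge 1\), a finitely generated free group \(F'\), and a self-adjoint representable element \(g\) over
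\[ L = (K * F)^r * F' \]
such that both \(0\) and \(1\) are eigenvalues of \(g\).
\end{proposition}

\begin{proof}
Choose \(r\) with \((1 - \sigma)^r < \frac12\). Let \(s' \in \N((K*F)^r)\) be the sum of the copies of \(s\) in the \(r\) direct factors. The summands are positive, so the kernel of \(s'\) is the intersection of their kernels and has dimension \((1-\sigma)^r\). Hence \(\frac12 < \rk s' < 1\).

Apply Proposition~\ref{prop:compression} to \(P = s' \oplus s'\) and \(k = 1\). We obtain \(x_1, x_2 \in \Z F'\) such that the positive operators
\[ a = x_1^* s' x_1, \qquad b = x_2^* s' x_2 \]
have an invertible sum. Both have rank at most \(\rk s' < 1\), so both have a nonzero kernel. The inequality
\[ \lVert (a+b) \xi \rVert^2 \le 2 \bigl( \lVert a \xi \rVert^2 + \lVert b \xi \rVert^2 \bigr) \]
shows that \(a^2 + b^2\) is invertible as well. We define
\[ g = a (a^2 + b^2)^{-1} a. \]
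This operator is self-adjoint, and it is representable by Proposition~\ref{prop:representable}. It vanishes on \(\ker a\). If \(\xi\) is a nonzero vector in \(\ker b\), then \(a \xi = (a+b) \xi \ne 0\) and
\[ g a \xi = a (a^2 + b^2)^{-1} (a^2 + b^2) \xi = a \xi. \qedhere \]
\end{proof}

\section{Failure of continuity} \label{sec:continuity}

In this section, we prove Theorem~\ref{thm:main}. Let \(L\) and \(g\) be as in Proposition~\ref{prop:two}, and let \(G = L \wr \Z\) with shift generator \(t\). The group \(G\) is torsion-free, because this property passes to free products, direct sums, and extensions. Consider the self-adjoint representable operator
\[ H = g t + t^{-1} g \in \N(G). \]

\begin{proposition} \label{prop:dense}
For all integers \(1 \le k \le m\), the number \(2 \cos \frac{\pi k}{m+1}\) is an eigenvalue of \(H\).
\end{proposition}

\begin{proof}
This is the computation of Dicks and Schick \cite{Dicks-Schick}, restricted to two eigenspaces of \(g\). Let \(p, q \in \N(L)\) be the projections onto \(\ker g\) and \(\ker (1-g)\). For \(y \in \N(L)\), write \(y_j = t^j y t^{-j}\). Operators with different indices commute, so
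\[ e = p_0 \, q_1 \cdots q_{m-1} \, p_m \]
is a projection. Its trace is \(\tau(p)^2 \tau(q)^{m-1} > 0\).

Set \(\xi_j = t^{-j} e \, \delta_1 \in \ell^2 G\) for \(1 \le j \le m\). These vectors are nonzero. They are pairwise orthogonal because they are supported in different cosets of the base group \(\bigoplus_\Z L\). We have \(g_0 e = g_m e = 0\), and \(g_j e = e\) for \(0 < j < m\). With the convention \(\xi_0 = \xi_{m+1} = 0\), it follows that
\[ H \xi_j = t^{1-j} g_{j-1} e \, \delta_1 + t^{-1-j} g_j e \, \delta_1 = \xi_{j-1} + \xi_{j+1}. \]
Thus \(\sum_{j=1}^m \sin \bigl( \frac{\pi k j}{m+1} \bigr) \xi_j\) is an eigenvector with the required eigenvalue.
\end{proof}

Let \(B = \widehat{H}\) be a linearization as in \eqref{eq:schur}. Let \(E\) be the matrix of the same size whose only nonzero entry is a \(1\) in the lower right corner. Then \(B - zE\) is a linearization of \(H - z\) with the same pivot \(D\). It is injective if and only if \(H - z\) is injective, and
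\[ \det (B - zE) = \det D \cdot \varphi(z), \qquad \varphi(z) = \exp \int_\R \log |x - z| \; \mathrm{d}\mu(x), \]
where \(\mu\) is the spectral measure of \(H\). Recall that \(\det D > 0\).

The eigenvalues in Proposition~\ref{prop:dense} are dense in \([-2,2]\), which proves~(i).

The function \(x \mapsto \int_{-2}^2 \bigl| \log |x - z| \bigr| \, \mathrm{d}z\) is bounded on the compact support of \(\mu\). By Fubini's theorem, \(\varphi(z) > 0\) for almost every \(z \in [-2,2]\). On the other hand, \(\varphi\) vanishes on the dense set from~(i). So it is discontinuous at every point of \([-2,2]\) at which it is positive. This proves~(ii).

Since \(\varphi\) is upper semicontinuous, its zero set in \([-2,2]\) is the intersection of the relatively open sets \(\{ \varphi < 1/n \}\). Each of them is dense by~(i). The eigenvalues of \(H\) are atoms of \(\mu\) because the trace is faithful, so there are only countably many. Removing them from the zero set leaves a residual set. This proves~(iii) and completes the proof of Theorem~\ref{thm:main}.

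\section{Failure of rationality} \label{sec:rationality}

We keep the group \(K\), the element \(s \in \N(K*F)\), and its rank \(\sigma \in (0,1)\) from Proposition~\ref{prop:scalar}.

\begin{proposition} \label{prop:irrational}
There are a torsion-free group \(G'\) and a matrix over \(\Bbbk G'\) of irrational von Neumann rank.
\end{proposition}

\begin{proof}
By \eqref{eq:schur}, it suffices to find a representable element of irrational rank. So we may assume that \(\sigma\) is rational. Choose an odd prime \(\ell \equiv 2 \pmod 5\) that divides neither the numerator nor the denominator of \(\sigma\). Then choose a positive multiple \(r\) of \(\ell - 1\) such that \(p = \sigma^r < \frac12\). We have \(1 + 4p \equiv 5 \pmod \ell\), and \(5\) is not a square modulo \(\ell\) by quadratic reciprocity. Hence \(\sqrt{1 + 4p}\) is irrational.

Let \(F_2\) be free on \(\alpha\) and \(\beta\), and set \(G' = (K*F)^{3r} \wr F_2\). Divide the \(3r\) copies of \(s\) at the identity lamp into three sets of size \(r\), and let \(w_0, w_1, w_2\) be the corresponding products. We compute the rank of the representable element
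\[ T = w_0 + w_1 \alpha + w_2 \beta. \]

The \(F_2\)-conjugates of the \(w_i\) are commuting positive operators. With respect to \(\tau\), they are independent random variables, each nonzero with probability \(p\). Together with \(F_2\) they generate the crossed product of a Bernoulli shift. In this model, \(T\) is an equivariant random matrix on \(\ell^2 F_2\) with three possibly nonzero entries in each row and column. Its rank is the expected diagonal entry of its range projection at the identity.

The bipartite graph of rows, columns, and possibly nonzero entries is the 3-regular tree. The nonzero entries form a bond percolation on it with parameter \(p < \frac12\). So almost surely all clusters are finite trees. The rank of a matrix whose graph is a finite forest equals the matching number of the forest, because the expansion of any minor has at most one nonzero term.

Give the open edges independent uniform labels in \([0,p]\) and insert them in increasing order. Call an edge \emph{useful} if its insertion raises the matching number within its cluster. In each cluster, the number of useful edges equals the trace of the range projection. By the mass transport principle, \(\rk T\) is therefore the expected number of useful edges at a given row.

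An edge is useful precisely if each of its endpoints is missed by some maximum matching of the endpoint's component just before the insertion. If the label is \(q\), these two events are independent. Each has the probability \(x = x(q)\) that some maximum matching misses the root of its cluster in a binary tree percolated with parameter \(q\). This happens if and only if no child attached by an open edge has the same property in its own subtree. We obtain the recursion of Karp and Sipser \cite{Karp-Sipser},
\[ x = (1 - qx)^2. \]
With \(y = 1 - qx\), this says that \(x = y^2\) and \(q = (1-y)/y^2\). In particular, \(\mathrm{d}q = (y-2) y^{-3} \, \mathrm{d}y\). The value of \(y\) at \(q = p\) is the irrational number
\[ \eta = \frac{\sqrt{1 + 4p} - 1}{2p}. \]
It follows that
\[ \rk T = 3 \int_0^p x(q)^2 \, \mathrm{d}q = 3 \int_1^{\eta} y (y - 2) \, \mathrm{d}y = \eta^3 - 3 \eta^2 + 2. \]
Using \(p \eta^2 = 1 - \eta\), we can rewrite this as
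\[ \rk T = 2 - \frac{3}{p} - \frac{1}{p^2} + \Bigl( \frac{4}{p} + \frac{1}{p^2} \Bigr) \eta, \]
which is irrational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalences}]
Suppose that (1) fails. The matrices \(B - zE\) from Theorem~\ref{thm:main} lie in a single space \(\C[n,S]\). By~(ii), statement~(4) fails. An operator of positive determinant is injective, so (i) and~(ii) together show that (2) fails. By~(iii), statement~(5) fails, and by Proposition~\ref{prop:irrational}, so does~(3).

Now suppose that (1) holds. Then (3) is immediate. To prove~(2), let \(A \in \C[n,S]\) be injective. Choose \(\varepsilon > 0\) such that the spectral projection of \(|A|\) for \([0, \varepsilon]\) has trace less than one. Any \(A' \in \C[n,S]\) with \(\lVert A' - A \rVert < \varepsilon\) is injective on the range of the complementary projection. Hence \(\rk A' > n-1\). By~(1), we have \(\rk A' = n\), so \(A'\) is injective.
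\end{proof}

\end{document}
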